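\documentclass[prd,10pt,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{Mutated Hilltop Inflation from One Chiral Superfield:\\ Globally Regular Models with a Light Gravitino}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We embed mutated hilltop inflation (MHI) exactly in $\mathcal N=1$ supergravity with one unconstrained chiral superfield, for every value of its parameter. The field space is complete and free of ghosts, the potential is non-negative on all of it, and the only critical point is a supersymmetric Minkowski vacuum. The sinflaton can be made heavier than any multiple of the Hubble scale along the whole trajectory. At the same time the gravitino can be made lighter than any fraction of that scale over any prescribed finite field range. The models follow from a solution by quadrature of the inverse problem for one superfield, with the gravitino mass as a radial coordinate. We also prove that a light gravitino over a long range requires a curved trajectory, and that in models with these global properties the range cannot be infinite.
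\end{abstract}
\maketitle

\section{Introduction}

Mutated hilltop inflation (MHI) \cite{mhi} is a plateau model which continues to be tested against microwave background data \cite{revisited,act}. In reduced Planck units its potential is
\begin{equation}\label{mhi}
U(\phi)=V_0\,(1-\sech\mu\phi).
\end{equation}
The parameter $\mu$ interpolates between a large field and a small field branch \cite{revisited}. Pinhero and Pal \cite{pp} obtained both branches in supergravity from two chiral superfields, an inflaton $T$ and a stabilizer $S$, by the method of Refs.~\cite{kyy,klr}. Their models are under control near the inflationary trajectory. Away from it the metric $K_{SS^*}=1-4\zeta|S|^2$ changes sign, and the superpotential has branch points at finite distance.

Very general potentials can also be obtained with a massive vector multiplet \cite{fklp} or with an additional nilpotent superfield \cite{ms,streamlined}. The smallest matter sector with linearly realized supersymmetry, however, is one chiral superfield. Particular plateau models of this kind are known \cite{gl,rs,linde}, and there are two general constructions.

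Ketov and Terada \cite{kt1,kt2} use a quartic stabilizing term in the K\"ahler potential. Their gravitino need not be heavy, but the desired potential is reproduced only up to corrections in the inverse quartic coupling, and the metric changes sign off the trajectory. The corrections disappear if the superfield is constrained \cite{terada}.

Ferrara and Roest \cite{fr} reproduce any non-negative potential exactly on the real axis. As they point out, their gravitino mass grows like $e^{\sqrt{3/2}\,\phi}$ and reaches the Planck scale near $\phi\sim10$. Stability outside slow roll has to be checked case by case, and their flat examples are restricted to a strip. Neither construction controls the theory on the whole field space.

The aim of this letter is to obtain an exact potential, global regularity and a light gravitino in the same one-superfield model. We write $ds^2=2K_{TT^*}|dT|^2$ for the metric on field space and $m=e^{K/2}|W|$ for the gravitino mass, and we use two definitions.

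A model is \emph{regular} if its field space is connected, its metric is smooth, positive and complete, $V\ge0$ everywhere, and it has a supersymmetric Minkowski vacuum with massive scalars.

A \emph{valley} for $U$ is a smooth curve with arclength $\phi\in\mathbb R$, passing through that vacuum at $\phi=0$, on which $V=U(\phi)$ and the normal derivative $V_n$ vanishes. The squared sinflaton mass is the normal component $V_{nn}$ of the covariant Hessian, and the Hubble scale is $H=\sqrt{U/3}$.

We treat every even, real analytic $U$ with
\begin{equation}\label{class}
U(0)=0,\qquad U''(0)=M^2>0,\qquad 0<\phi U'\le 2U\quad(\phi\neq0).
\end{equation}
For Eq.~(\ref{mhi}) the last inequality reads $x\le2\cosh x\tanh(x/2)$ with $x=\mu\phi>0$. It holds because $\cosh x\ge\cosh^2(x/2)$ and $\sinh x\ge x$. Both branches of MHI are therefore included, as is the T-model $\tanh^2\mu\phi$. Our results are the following.

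\begin{itemize}
\item[(A)] For any $L,\varepsilon,N>0$ there is a regular one-superfield model with a valley for $U$, in which the vacuum is the only critical point of $V$ and
\begin{equation}\label{main}
V_{nn}\ge N^2H^2\quad\text{for all }\phi,\qquad\quad m\le\varepsilon H\quad\text{for }|\phi|\le L .
\end{equation}
\item[(B)] If the bound on $m$ is dropped, the model can be taken real analytic and the valley geodesic.
\item[(C)] In any one-superfield model, $m/H$ grows exponentially along a valley whose geodesic curvature obeys $\sup|\kappa|<\sqrt{2/3}$. For MHI, statement (A) is false with $L=\infty$.
\end{itemize}

We first solve the inverse problem for one superfield. Sec.~\ref{sec:geo} then proves (B) and (C), and Sec.~\ref{sec:spiral} proves (A).

\section{Mutated hilltop inflation with one chiral superfield}

With $G=\ln m^2$, the scalar potential is $V=e^G(|G_T|^2/G_{TT^*}-3)$ \cite{cremmer}. The Laplacian of $ds^2$ is $\Delta=2K_{TT^*}^{-1}\partial_T\partial_{T^*}$. Hence, wherever $W\neq0$,
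\begin{equation}\label{basic}
\Delta\ln m=1,\qquad |\nabla m|^2=Q\equiv\tfrac12\,(V+3m^2).
\end{equation}
In Refs.~\cite{ms,streamlined} the potential is encoded in the metric of an additional nilpotent field. Here we solve Eq.~(\ref{basic}) for the metric of $T$ itself.

Take a plane with coordinates $X+iY=\sqrt m\,e^{i\psi/2}$, so that $\psi$ has period $4\pi$. Let $V$ be any function on this plane such that
\begin{equation}\label{hyp}
p\equiv Q/m\ \text{ is smooth and positive, including at the origin},\qquad 0\le V\le C(m+m^2).
\end{equation}
We claim that $V$ is the potential of a regular model with metric
\begin{equation}\label{metric}
ds^2=\frac{dm^2+m^2e^{2E}d\psi^2}{Q},\qquad E(m,\psi)=\int_0^m\frac{s\,ds}{Q(s,\psi)} .
\end{equation}

Subscripts $m$ and $\psi$ will denote derivatives. The Laplacian of this metric is
\begin{equation}\label{lap}
\Delta=Q\Big[\partial_m^2+\Big(\frac1m+\frac mQ\Big)\partial_m+\frac{e^{-2E}}{m^2}\big(\partial_\psi^2-E_\psi\partial_\psi\big)\Big],
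\end{equation}
so both relations in Eq.~(\ref{basic}) hold for $m>0$. In Cartesian coordinates,
\begin{equation}
ds^2=\frac4p\Big[dX^2+dY^2+\frac{e^{2E}-1}{m}\,(X\,dY-Y\,dX)^2\Big],\qquad E=m\int_0^1\frac{2t\,dt}{p(tX,tY)} .
\end{equation}
The metric is thus smooth and positive at the origin too, and it is real analytic if $p$ is. It is complete, because $Q\le\text{const}\cdot m^2$ at large $m$ makes $\int dm/\sqrt Q$ diverge along every path to infinity.

It remains to find $K$ and $W$. By the existence of isothermal coordinates and the uniformization theorem \cite{jost}, a plane with a smooth metric is conformal to $\mathbb C$ or to a disc. Let $T$ be such a global conformal coordinate, with $T=0$ at the origin, and set
\begin{equation}\label{KW}
W=\tfrac12\,p(0)\,T^2,\qquad K=\ln\big(m^2/|W|^2\big).
\end{equation}
Then $\Delta K=2$ for $T\neq0$. Since $T$ is a smooth coordinate, $m/|T|^2$ is bounded above and away from zero near the origin, so $K$ is bounded there. Its difference from a local smooth solution of $\Delta K=2$ is bounded and harmonic on a punctured disc, and so the singularity is removable.

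The equation $\Delta K=2$ says that $K$ is a K\"ahler potential for Eq.~(\ref{metric}). By Eq.~(\ref{basic}) the supergravity potential is $V$. The double zero of $W$ is a supersymmetric Minkowski vacuum with massive scalars. This proves the claim.

Conversely, the metric of every regular model has the form of Eq.~(\ref{metric}). The vacuum is a double zero of $W$, so for small $\delta$ its component in $\{m\le\delta\}$ is a closed disc $D$. Since $V\ge0$, the vector field $\nabla m/Q$ is defined wherever $m>0$ and has norm at most $\sqrt{2/3}/m$. It increases $m$ at unit rate, and by completeness each flow line exists for all $0<m<\infty$.

The union of $D$ and the flow lines leaving $\partial D$ is open. It is also closed: a limit of its points with $m>\delta$ flows back, at level $\delta$, to a limit of points of $\partial D$. It is therefore the whole field space. In particular,
\begin{equation}\label{proper}
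\text{in a regular model every set }\{m\le\text{const}\}\text{ is compact.}
\end{equation}
Labelling the flow lines by $\psi$ gives $ds^2=dm^2/Q+h^2d\psi^2$. The condition $\Delta\ln m=1$ becomes $\partial_m\ln(h\sqrt Q/m)=m/Q$, which gives Eq.~(\ref{metric}) after a reparametrization of $\psi$. The period of $\psi$ is the flux of $\nabla\ln m$ out of the double zero, namely $4\pi$.

A model can now be specified by the single function $V(m,\psi)$. Below, a prime denotes $d/d\phi$ along the curve under discussion, and we work on the half $\phi\ge0$. On that curve we put
\begin{equation}\label{qc}
q=\tfrac12\,(U+3m^2),\qquad c=\frac{2q-m^2}{2m\sqrt q}=\frac{U+2m^2}{2m\sqrt q}\ \ge\ \sqrt{2/3}.
\end{equation}
The inequality is equivalent to $U^2+\frac83Um^2\ge0$.

\subsection{Class-I: MHI along a Geodesic}\label{sec:geo}

\subsubsection{Model-I}

Let $m(\phi)$ solve
\begin{equation}\label{flow}
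m'=\sqrt q,\qquad m(0)=0 .
\end{equation}
This is the flow equation of Ref.~\cite{fr}. Its right side is globally Lipschitz in $m$, so the solution is unique and exists for all $\phi\ge0$. It is increasing, analytic for $\phi>0$, and grows at least exponentially. We may therefore regard $U$ and $q$ as functions of $m$. The model is
\begin{equation}\label{model1}
V=U+\lambda m^2(1-\cos\psi),\qquad\lambda>0 .
\end{equation}

To verify Eq.~(\ref{hyp}) we need $U$ to be analytic in $m$ at $m=0$. Write $U=\phi^2u(\phi^2)$ and $\phi^2=m\,r(m)$. Then Eq.~(\ref{flow}) becomes
\begin{equation}
m\,r_m=f(m,r)\equiv-r+\sqrt{\frac{8}{u(mr)+3m/r}} .
\end{equation}
The Briot--Bouquet theorem \cite{hille} gives an analytic solution with $r(0)=r_0$ if $f$ is analytic at $(0,r_0)$, $f(0,r_0)=0$, and $\partial_rf(0,r_0)$ is not a positive integer. Here $r_0=4/M$ and $\partial_rf=-1$. By uniqueness for Eq.~(\ref{flow}), the resulting solution is ours.

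Thus $U=2Mm+O(m^2)$ is analytic, and $p=q/m+\lambda Y^2$ is analytic and positive on the plane. The growth condition in Eq.~(\ref{hyp}) holds because Eq.~(\ref{class}) implies $U\le M^2\phi^2/2$. The model is regular and real analytic.

Since $V_m>0$ for $m>0$, the vacuum is the only critical point. The reflection $Y\to-Y$ preserves the metric and $V$, so the axis $Y=0$ is a geodesic with $V_n=0$. On it $ds=dm/\sqrt q=d\phi$ and $V=U(\phi)$. Every solution of the single field model therefore solves the supergravity equations. Moreover, the axis is the absolute minimum of $V$ at each value of $m$.

With $h=me^E/\sqrt Q$, the sinflaton mass on the axis is
\begin{equation}\label{mass1}
V_{nn}=\frac{V_{\psi\psi}}{h^2}+U'(\ln h)'=\lambda\,q\,e^{-2E}+U'\Big(c-\frac{U'}{4q}\Big).
\end{equation}
Because $q$ increases, $m\le\phi\sqrt q$. Hence $c\ge U/(2\phi q)\ge U'/(4q)$, and the last term is non-negative.

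For the first term put $w=qe^{-2E}/U$ and $z=m/\sqrt q\le\min(\phi,\sqrt{2/3})$. Then $w(0)=1/2$ and
\begin{equation}\label{w}
(\ln w)'=z-\frac32\,z^2\,\frac{U'}{U}\ \ge\ z-\frac{3z^2}{\phi}\ \ge\
\begin{cases}
-2\phi, & \phi\le\sqrt{2/3},\\
\sqrt{2/3}-2/\phi, & \sqrt{2/3}\le\phi\le\sqrt6,\\
0, & \phi\ge\sqrt6 .
\end{cases}
\end{equation}
The last step uses concavity in $z$. Integration gives $w\ge e^{2/3}/18>1/10$, and so
\begin{equation}
V_{nn}\ge\tfrac{3}{10}\,\lambda H^2\qquad\text{for all }\phi .
\end{equation}
This proves (B). The single choice $\lambda=4$ keeps the sinflaton above the Hubble scale for every $\mu$, with no appeal to slow roll.

For comparison with the usual presentation we expand the MHI model near the vacuum. Here $M^2=V_0\mu^2$, and Eq.~(\ref{flow}) gives $U=2Mm-(\frac34+\frac52\mu^2)m^2+\dots$. Matching Eq.~(\ref{model1}) at order $m^2$, in K\"ahler normal coordinates and gauge, we find
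\begin{equation}
K=|T|^2+\frac{15+10\mu^2-4\lambda}{64}\,|T|^4+\dots,\qquad W=\frac M2\,T^2\Big(1-\frac{\lambda}{12}\,T^2+\dots\Big).
\end{equation}

\subsubsection{Bounds on the gravitino mass}

The gravitino of Model-I is as heavy as in Ref.~\cite{fr}. That paper assumes a reflection symmetry of $K$ and $W$. We now show that no choice of $K$ and $W$, symmetric or not, does better on a geodesic.

In any one-superfield model, consider a curve on which $V=U$ and $m>0$. Let $\tau$ and $n$ be its unit tangent and normal, with $\nabla_\tau\tau=\kappa n$. Define the angle $\theta$ by
\begin{equation}
a\equiv\tau\cdot\nabla m=\sqrt q\cos\theta,\qquad b\equiv n\cdot\nabla m=-\sqrt q\sin\theta .
\end{equation}
Eq.~(\ref{basic}) gives $\Delta m=m+q/m$. The Hessian of $m$ therefore has components
\begin{equation}
m_{;\tau\tau}=a'-\kappa b,\qquad m_{;\tau n}=b'+\kappa a,\qquad m_{;nn}=m+q/m-a'+\kappa b .
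\end{equation}
The normal derivative of $|\nabla m|^2=Q$ reads $a\,m_{;\tau n}+b\,m_{;nn}=\frac14V_n+\frac32mb$. Using $ab'-ba'=-q\theta'$, we obtain
\begin{equation}\label{angle}
m'=\sqrt q\,\cos\theta,\qquad \theta'=\kappa-\frac{V_n}{4q}-c\sin\theta .
\end{equation}

Now let the curve be a valley with $|\kappa|\le\kappa_0<\sqrt{2/3}$. Near the vacuum $m$ is $|T|^2$ times a smooth positive function. Both $\nabla m$ and $\tau$ are then asymptotically radial, so $\theta(0^+)=0$. By Eqs.~(\ref{qc}) and (\ref{angle}), $|\theta|$ decreases whenever $|\theta|<\pi/2$ and $|\sin\theta|>\sqrt{3/2}\,\kappa_0$. Hence $\cos\theta\ge(1-3\kappa_0^2/2)^{1/2}$ throughout, and
\begin{equation}
m'\ge k\sqrt{H^2+m^2},\qquad k=\sqrt{\tfrac32-\tfrac94\kappa_0^2}\,.
\end{equation}
By Eq.~(\ref{class}), $H$ increases and $H/\phi$ does not. Integrating from any $\phi_0\in(0,\phi)$ gives
\begin{equation}\label{nogo}
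\frac{m(\phi)}{H(\phi)}\ \ge\ \frac{\phi_0}{\phi}\,\sinh k(\phi-\phi_0).
\end{equation}
On a geodesic valley $\theta\equiv0$, so $m(\phi)$ is exactly that of Model-I. For example, Eq.~(\ref{nogo}) with $\phi_0=1$ then gives $m>100H$ at $\phi=7$, for every $\mu$.

Next suppose that a regular model has an MHI valley with $m\le\varepsilon H$ for all $\phi$. Since $H$ is bounded, Eq.~(\ref{proper}) confines the valley to a compact set. Along it $|\nabla V|=U'\to0$ and $V\to V_0$. It therefore accumulates at a critical point with $V=V_0>0$, which (A) excludes. This proves (C).

\subsection{Class-II: MHI along a Spiral}\label{sec:spiral}

\subsubsection{Model-II}

By Eq.~(\ref{angle}), $m$ stays small only if the valley runs nearly along the circles of constant $m$. We therefore twist Model-I into a spiral. Winding trajectories are familiar from axion monodromy \cite{dante} and helical phase inflation \cite{lln}, including a one-superfield version \cite{helical}. The difficulty here is that the twist changes the metric through $E$, while the potential must remain exactly $U$ as a function of arclength.

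Fix an interval $J=[\phi_1,\phi_2]$ with $\phi_1>0$. Choose two smooth functions supported in $J$: an angle $0\le\theta(\phi)<\pi/2$ and a normal slope $\nu(\phi)$. Model-II has $\nu=0$, but we keep $\nu$ for use in Model-III.

Define $m(\phi)$ by $m'=\sqrt q\cos\theta$ with $m(0)=0$, and again regard functions of $\phi$ as functions of $m$. We also write $J$ for the corresponding interval $[m_1,m_2]$. The model is
\begin{equation}\label{model2}
V=U+\lambda m^2(1-\cos\sigma)+A(m)\sin\sigma,\qquad\sigma=\psi-\Theta(m),
\end{equation}
where $\Theta(0)=0$ and
\begin{equation}\label{twist}
\Theta_m=\frac{e^{-\mathcal E}\tan\theta}{m},\qquad A=\frac{m\,e^{\mathcal E}}{\sqrt q}\,\big(U'\sin\theta+\nu\cos\theta\big).
\end{equation}
The function $\mathcal E(m)$ must be the value of $E$ on the curve $\sigma=0$:
\begin{equation}\label{volterra}
\mathcal E(m)=\int_0^m\frac{s\,ds}{Q(s,\Theta(m))} .
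\end{equation}
We show that the model exists and has the required properties for all sufficiently large $\lambda$. The functions $U,q,\theta,\nu$ of $m$ do not depend on $\lambda$. Neither do the constants $C$ or those implied by $O(\cdot)$.

\emph{Existence.} Put $E_0(m)=\int_0^m s\,ds/q$, and consider continuous functions on $[0,m_2]$ with $0\le\mathcal E\le2E_0$. For these, $A$ and $\Theta_m$ are uniformly $O(1)$ and vanish outside $J$. The extreme values of $V$ on a circle of constant $m$ are
\begin{equation}\label{Vpm}
V_\pm=U+\lambda m^2\pm R,\qquad R=\sqrt{\lambda^2m^4+A^2}.
\end{equation}
For large $\lambda$ it follows that
\begin{equation}\label{pos}
V\ge U-\frac{A^2}{2\lambda m^2}\ge\frac U2,\qquad Q\ge\frac q2 .
\end{equation}
The right side $\mathcal F[\mathcal E]$ of Eq.~(\ref{volterra}) therefore maps this set of functions into itself.

A change $\delta\mathcal E$ changes $A(s)$ by at most $C|\delta\mathcal E(s)|$. For $s\le m$ it changes $\Theta(s)$ by at most $C\int_0^m|\delta\mathcal E|\,ds$. Since $q/s$ is bounded away from zero on $(0,m_2]$, Eq.~(\ref{pos}) gives
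\begin{equation}
|\delta\mathcal F(m)|\le B_\lambda\int_0^m|\delta\mathcal E|\,ds
\end{equation}
with a finite constant $B_\lambda$. The $j$-th iterate of $\mathcal F$ has Lipschitz constant at most $(B_\lambda m_2)^j/j!$ in the supremum norm, so $\mathcal F$ has a unique fixed point.

Differentiating Eq.~(\ref{volterra}) gives
\begin{equation}\label{Em}
\mathcal E_m=m/q+\Theta_m\,E_\psi(m,\Theta(m)).
\end{equation}
If $\mathcal E$ is $C^j$, so is the right side. Hence $\mathcal E$ is smooth.

For $m>m_2$ we have $A=0$ and constant $\Theta$, and Eq.~(\ref{volterra}) simply defines $\mathcal E$. As $Q\ge q$ outside $J$,
\begin{equation}\label{Ebound}
0\le\mathcal E(m)\le E_0(m)+E_0(m_2)\qquad\text{for all }m .
\end{equation}
For $m\le m_1$ the model coincides with Model-I, and $V\le\text{const}\cdot m^2$ at large $m$ as before. Thus Eq.~(\ref{hyp}) holds and the model is regular.

\emph{The valley.} On $\sigma=0$ we have $V=U$, $Q=q$ and $me^E\,d\psi/dm=\tan\theta$. The curve thus makes the angle $\theta$ with $\nabla m$, and its line element is $dm/(\sqrt q\cos\theta)=d\phi$. On it $V_m=U_m-A\Theta_m$ and $V_\psi=A$, so
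\begin{equation}\label{Vn}
V_n=\sqrt q\,\Big(-V_m\sin\theta+\frac{V_\psi\cos\theta}{me^{\mathcal E}}\Big)=-U'\tan\theta+\frac{\sqrt q\,A}{me^{\mathcal E}\cos\theta}=\nu .
\end{equation}
The symmetry $(X,Y)\to-(X,Y)$ supplies the half $\phi<0$, and the two halves join along the $X$ axis. For $\nu=0$ the curve is a valley for $U$. This holds exactly at finite $\lambda$.

\emph{A derivative estimate.} On $m\le m_2$ we have $\lambda m^2(1-\cos\sigma)\le V+|A|\le CQ$. With $\sin^2\sigma\le2(1-\cos\sigma)$, this gives $|V_\psi|\le Cm\sqrt{\lambda Q}+|A|$. Inserting it in $E_\psi=-\int_0^m sV_\psi\,ds/(2Q^2)$ and using $Q\ge s/C$, we find $E_\psi=O(\sqrt\lambda)$. Eqs.~(\ref{twist}) and (\ref{Em}) then yield
\begin{equation}\label{est}
E_\psi,\ \mathcal E_m,\ A_m,\ \Theta_{mm}=O(\sqrt\lambda)\qquad\text{on }J .
\end{equation}

\emph{Critical points.} For $m>0$ outside $J$, $V_m=U_m+2\lambda m(1-\cos\sigma)>0$. Inside $J$, a point with $V_\psi=0$ is one of the two extrema in Eq.~(\ref{Vpm}), and there $V_m=dV_\pm/dm$. Since $R\ge\lambda m^2$,
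\begin{equation}
\frac{dV_\pm}{dm}=U_m+2\lambda m\Big(1\pm\frac{\lambda m^2}{R}\Big)\pm\frac{AA_m}{R}\ \ge\ U_m-O(\lambda^{-1/2}).
\end{equation}
This is positive for large $\lambda$, because $U_m$ has a positive minimum on $J$. The vacuum is therefore the only critical point.

\emph{The sinflaton mass.} On the curve,
\begin{equation}
V_{\psi\psi}=\lambda m^2,\qquad V_{mm}=U_{mm}+\lambda m^2\Theta_m^2-2A_m\Theta_m-A\Theta_{mm} .
\end{equation}
Also $V_{nn}=\Delta V-U''+\kappa\nu$, and $\kappa$ is independent of $\lambda$ by Eq.~(\ref{angle}). Eqs.~(\ref{lap}) and (\ref{est}) give
\begin{equation}\label{mass2}
V_{nn}=\frac{\lambda\,q\,e^{-2\mathcal E}}{\cos^2\theta}+O(\sqrt\lambda)\qquad\text{on }J .
\end{equation}
Outside $J$, Eq.~(\ref{mass1}) applies with $E=\mathcal E$. The inequality $m\le\phi\sqrt q$ still holds, so $V_{nn}\ge\lambda qe^{-2\mathcal E}$ there.

The function $qe^{-2E_0}/U$ is continuous, positive and independent of $\lambda$. It equals $1/2$ at $\phi=0$, and by Eq.~(\ref{w}) it is non-decreasing for $\phi\ge\max(\phi_2,\sqrt6)$. It thus has a positive lower bound. With Eqs.~(\ref{Ebound}) and (\ref{mass2}), this shows that for large $\lambda$
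\begin{equation}\label{heavy}
V_{nn}\ge\lambda H^2/C\qquad\text{for all }\phi .
\end{equation}

\emph{The gravitino mass.} We have $m'=\sqrt{3/2}\,\cos\theta\,\sqrt{H^2+m^2}$. Replacing $H$ on $[0,\phi]$ by its largest value $H(\phi)$ and integrating, we obtain
\begin{equation}
m(\phi)\le H(\phi)\,\sinh\Big(\sqrt{\tfrac32}\int_0^\phi\cos\theta\,d\tilde\phi\Big).
\end{equation}
Given $L$ and $\varepsilon$, put $\ell=\sqrt{2/3}\,\arsinh\varepsilon$. Choose $\phi_1=\min(\ell,L)/4$, $\phi_2=L+1$, and $\theta$ with $\cos\theta\le\ell/(2L)$ on $[2\phi_1,L]$. The integral up to $L$ is then at most $\ell$, so $m\le\varepsilon H$ for $|\phi|\le L$.

This choice does not involve $\lambda$. We may therefore increase $\lambda$ until Eq.~(\ref{heavy}) gives $V_{nn}\ge N^2H^2$. This proves (A). The supersymmetry breaking scale obeys $|F|^2=U+3m^2\le(1+\varepsilon^2)\,U$ on the same range, so no large cancellation between $|F|^2$ and $3m^2$ is needed.

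\subsubsection{Model-III}

A field moving along a curved valley is pushed slightly off its floor by the centrifugal force. The function $\nu$ lets us cancel this force exactly, in the spirit of orbital inflation \cite{orbital}. The homogeneous equations for motion along the curve $\sigma=0$ are
\begin{equation}\label{eom}
\ddot\phi+3\mathcal H\dot\phi+U'=0,\qquad 3\mathcal H^2=\tfrac12\dot\phi^2+U,\qquad \kappa\dot\phi^2+V_n=0,
\end{equation}
where $\mathcal H$ is the expansion rate. Take any solution of the first two equations which crosses $J$ with $\dot\phi=v(\phi)<0$, for instance the slow-roll attractor of MHI. Choose
\begin{equation}
\nu=-\frac{v^2\,(\theta'+c\sin\theta)}{1+v^2/(4q)} .
\end{equation}
This function is smooth, supported in $J$ and independent of $\lambda$. Regularity, uniqueness of the critical point and both bounds in Eq.~(\ref{main}) therefore hold as before. Eqs.~(\ref{angle}) and (\ref{Vn}) give $V_n=\nu=-\kappa v^2$, which is the third relation in Eq.~(\ref{eom}).

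The chosen MHI solution is thus an exact solution of the full supergravity equations until $|\phi|$ re-enters $J$. Since $U'>0$, the field cannot turn around before it reaches $\phi=0$, and by then inflation has ended. If $\phi_1$ exceeds the amplitude of the first oscillation, the solution remains exact at all later times.

\section{Concluding remarks}

We have realized both branches of MHI, and every other potential obeying Eq.~(\ref{class}), with half the matter fields of Ref.~\cite{pp}. The models have no ghosts, singularities, regions of negative potential or additional critical points anywhere in field space. Model-I extends the trajectory of Ref.~\cite{fr} to a globally regular theory, with a stability bound uniform in $\mu$. Models II and III also remove the exponentially heavy gravitino over any finite range, and keep the potential exact. By (C), both the bending of the trajectory and the finiteness of that range are unavoidable.

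The results are classical and concern a supersymmetric vacuum. The K\"ahler potential in Eq.~(\ref{KW}) involves a conformal map which is not elementary in general, and no symmetry protects it from quantum corrections. Models II and III are smooth but not analytic, and we have not computed the smallest admissible $\lambda$ for them. Their perturbations receive the usual corrections from a turning trajectory \cite{heavy}, of estimated size $\kappa^2\dot\phi^2/V_{nn}=O(1/\lambda)$. Finally, large $\lambda$ means large field space curvature, so the validity of the effective theory at a given $H$ will limit how far $N$ and $1/\varepsilon$ can be raised in practice.

\end{document}
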